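\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tmix}{t^{N,k}_{\mathrm{mix}}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Mixing of the TASEP on the circle]{An elementary proof of the mixing time bounds for the TASEP on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmid and Sly proved that the totally asymmetric simple exclusion process (TASEP) with $k$ particles on a circle of $N$ sites mixes in a time of order $N^2\min(k,N-k)^{-1/2}$, without cutoff. We give a short proof of their theorem, uniformly in $k$. It uses paths which avoid the Poisson clocks of the process, the concavity of the stationary current, time reversal and the BK inequality. No estimate from integrable probability or random matrix theory is needed.
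\end{abstract}

\subjclass[2020]{Primary 60K35; secondary 60J27}
\keywords{Exclusion process, mixing time, cutoff, basic coupling, geodesics, BK inequality}

\maketitle

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) on the circle is one of the simplest non-reversible particle systems. Particles try to jump one step clockwise at rate $1$, and jumps onto occupied sites are suppressed. The equilibrium is uniform, as for the symmetric exclusion process, but it is approached in a different way. The symmetric process with many particles mixes more slowly than a single particle and has cutoff \cite{Lac}. Schmid and Sly \cite{SS} showed that the TASEP with many particles and many empty sites mixes much faster than a single particle, and that it has no cutoff. The purpose of this article is to prove their theorem by elementary means.

\subsection{Model and results}

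Let $N\geq 3$ and $\Z_N:=\Z/N\Z$. For $0\le k\le N$, let $\Omega_{N,k}$ be the set of configurations $\eta\in\{0,1\}^{\Z_N}$ with $k$ particles, that is, with $\sum_x\eta(x)=k$. The sites carry independent Poisson clocks of rate $1$. At a ring of the clock at $x$, a particle jumps from $x$ to $x+1$ if $\eta(x)=1$ and $\eta(x+1)=0$. This defines the TASEP $(\eta_t)_{t\ge0}$. Using the same clocks for all initial configurations and all numbers of particles gives the \textbf{basic coupling}.

The uniform distribution $\mu_{N,k}$ on $\Omega_{N,k}$ is stationary, since on the circle the patterns $10$ and $01$ occur equally often. The worst-case \textbf{total variation distance}
\[
D(t):=\max_{\eta\in\Omega_{N,k}}\ \max_{A\subseteq\Omega_{N,k}}\big|\P(\eta_t\in A\mid\eta_0=\eta)-\mu_{N,k}(A)\big|
\]
is non-increasing in $t$, and the \textbf{mixing time} is $\tmix(\varepsilon):=\inf\{t\geq0: D(t)<\varepsilon\}$. A sequence $k=k(N)$ has \textbf{cutoff} if $\tmix(1-\varepsilon)/\tmix(\varepsilon)\to1$ for every $\varepsilon\in(0,1)$. The following is the main theorem of \cite{SS}, stated with bounds that are uniform in $k$.

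\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$ there are $C_1,C_2,N_0>0$, depending only on $\varepsilon$, such that
\[
C_1\le\frac{\tmix(\varepsilon)}{N^2\min(k,N-k)^{-1/2}}\le C_2
\]
for all $N\ge N_0$ and $1\le k\le N-1$. Moreover, there is $\varepsilon_0\in(0,1)$ such that $\tmix(1-\varepsilon_0)\le\frac12\tmix(\varepsilon_0)$ for all large $N$ and all $1\le k\le N-1$. In particular, no sequence $k=k(N)$ has cutoff.
\end{theorem}

Exchanging particles with empty sites and reflecting the circle replaces $k$ by $N-k$. From now on we therefore take
\[
1\le k\le N/2\qquad\text{and}\qquad T:=N^2k^{-1/2}.
\]
The upper bound and the absence of cutoff will both be derived from the next result.

\begin{theorem}\label{thm:coal}
For every $\theta>0$ there are $c(\theta),N_0(\theta)>0$ such that the following holds for all $N\ge N_0(\theta)$ and $1\le k\le N/2$. Under the basic coupling, with probability at least $c(\theta)$, the processes started from all configurations in $\Omega_{N,k}$ agree at time $\theta T$.
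\end{theorem}

By iteration, Theorem~\ref{thm:coal} also gives the upper bound in \cite[Theorem~1.2]{SS} on the coalescence time of two second class particles. We do not treat the lower bound in that statement.

\subsection{Related work}

The closest work is \cite{SS}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. It encodes the TASEP by periodic exponential last passage percolation and has three main stages. First, tail bounds from random matrix theory \cite{LR} are turned, by multi-scale arguments, into uniform estimates for flat geodesics in periodic environments. Second, a barrier construction forces geodesics to coalesce. Two exclusion processes then agree only up to a random time shift. Third, this shift is removed by a random extension of the environment and a Mermin--Wagner style perturbation.

Here the first stage is replaced by a renewal argument, and the second by the BK inequality together with time reversal. The third stage disappears, because we use the geodesics of the basic coupling. When these meet, height functions differ by a constant, and so the configurations are equal. We keep three ideas from \cite{SS}: coalescence is forced by an unlikely event in a middle time interval between two typical ones (see also \cite{BSS}), cutoff is excluded by coalescence at small multiples of $T$, and the lower bound tests the density profile started from a block of particles.

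Several other ingredients have a history. The variational formula for the basic coupling is due to Sepp\"al\"ainen \cite{Sep}. For its description by paths, see the backward paths of Ferrari \cite{Fer} and the Poisson-avoiding metric in the work of Dauvergne and Zhang \cite{DZ1,DZ2}. Comparison with stationary systems of nearby density is the method of \cite{BCS,BS,CG}, and Lemma~\ref{lem:compare} is a periodic form of the path crossing comparison in \cite{CP}. The discrete velocities behind Proposition~\ref{pro:meet} appear in \cite{AL,BP,Lam}. The BK inequality was used to bound the number of disjoint geodesics in \cite{BGHH,BHS}. The steps which we have not found elsewhere are the renewal argument in Proposition~\ref{pro:meet} and the comparison of tails in Section~\ref{sec:coal}.

We prove everything that we need from these works. The results used without proof are classical: Doob's maximal inequalities, the elementary renewal theorem, the central limit theorem for Poisson and hypergeometric variables, and the BK inequality for finitely many Bernoulli variables.

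\subsection{Outline of the paper}

Section~\ref{sec:paths} expresses height functions through the cheapest paths which avoid the clock rings. In Section~\ref{sec:est}, we show that over a time of order $T$, the cost of such a path typically depends on its endpoints only up to $O(\sqrt k)$. Section~\ref{sec:coal} deduces Theorem~\ref{thm:coal} and the upper bound in Theorem~\ref{thm:main}. The lower bound and the absence of cutoff are proved in Section~\ref{sec:lower}.

\subsection{Open problems}

Lacoin conjectured that Theorem~\ref{thm:main} remains true when particles jump in both directions with a bias; see \cite[Conjecture~1.3]{SS}, and \cite{ACS} for the recently obtained scaling limit of that process. The stationary measure, the concavity of the current and the time reversal symmetry all carry over, but the variational formula does not. It would be interesting to find a substitute for it.

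\section{The TASEP on the circle as a minimal cost problem}\label{sec:paths}

We will compare systems with different numbers of particles. In this section, we therefore consider any $j\in\{0,\dots,N\}$ and write $\rho=j/N$. We ignore the null events that two clocks ring together, or that a clock rings at a given deterministic time.

\subsection{Height functions and paths}

A \textbf{height function} of $\eta\in\Omega_{N,j}$ is a function $h\colon\Z_N\to\R$ with
\begin{equation}\label{eq:height}
h(x)-h(x-1)=\rho-\eta(x)\qquad\text{for all }x\in\Z_N.
\end{equation}
It is unique up to an additive constant. Hence $\osc h:=\max h-\min h$ depends only on $\eta$, and $\osc h\le j$. We obtain a \textbf{height process} $(h_t)_{t\ge0}$ of $(\eta_t)_{t\geq0}$ by choosing a height function $h_0$ of $\eta_0$, and raising the value at $x$ by $1$ whenever a particle jumps from $x$ to $x+1$. This preserves \eqref{eq:height}. A ring at $x$ thus replaces $h(x)$ by
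\begin{equation}\label{eq:update}
h(x)+\min\{\eta(x),1-\eta(x+1)\}=\min\{h(x-1)+\rho,\ h(x+1)+1-\rho\}.
\end{equation}

A \textbf{path} on $[s,t]$ is a right-continuous function $\pi\colon[s,t]\to\Z_N$ with finitely many steps, each equal to $\pm1$, such that for no $u\in(s,t]$ the clock at $\pi(u)$ rings at time $u$. If $\pi$ makes $n_+$ steps $+1$ and $n_-$ steps $-1$, its \textbf{displacement} and its \textbf{$j$-cost} are
\[
\Delta(\pi):=n_+-n_-,\qquad \ell_j(\pi):=\rho\, n_++(1-\rho)\,n_-.
\]
The number of particles enters only through a linear tilt:
\begin{equation}\label{eq:tilt}
\ell_j(\pi)-\ell_i(\pi)=\frac{j-i}{N}\,\Delta(\pi).
\end{equation}
A \textbf{$j$-geodesic} is a path which minimizes $\ell_j$ among the paths on the same time interval with the same endpoints in $\Z_N$. Costs are non-negative multiples of $1/N$, so minima are attained. The restriction of a $j$-geodesic to a subinterval is again a $j$-geodesic. For $t>0$, let $d^j_t(y,x)$ be the least $j$-cost of a path on $[0,t]$ from $y$ to $x$.

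\begin{lemma}\label{lem:var}
Let $t>0$. Every height process with $j$ particles satisfies
\begin{equation}\label{eq:var}
h_t(x)=\min_{y\in\Z_N}\big(h_0(y)+d^j_t(y,x)\big).
\end{equation}
Moreover, $d_t^j(y,\cdot)$ is the value at time $t$ of a height process started with particles at $y-j+1,\dots,y$.
\end{lemma}

\begin{proof}
Since a path $\pi$ avoids the rings, the function $u\mapsto h_u(\pi(u))$ changes only at steps of $\pi$. By \eqref{eq:height}, it then increases by at most the cost of the step. This gives ``$\le$'' in \eqref{eq:var}. To obtain equality, build a path backwards in time from $(x,t)$. Let $u$ be the most recent ring at the current site. Stay at this site back to a time just after $u$, move to a neighbor which attains the minimum in \eqref{eq:update}, and repeat. If there is no such ring, stay until time $0$. At each step of this path, the height increases by exactly the cost.

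For the second claim, the given configuration has the height function
\[
h_0(y+z)=\min\{\rho z,(1-\rho)(N-z)\},\qquad 0\le z\le N.
\]
This is the cost of walking from $y$ to $y+z$ in the cheaper direction, which a path can do before the first ring. Hence the minimum in \eqref{eq:var} is attained at $y$.
\end{proof}

Moving the steps of a path to slightly earlier times does not change its positions at ring times, its endpoints, its displacement or its costs. We may thus always arrange that no step occurs at a ring time or at the final time, and that two given paths never step simultaneously.

The map $(x,u)\mapsto(-x,t-u)$ preserves the law of the rings in $[0,t]$. Up to the values at step times, it sends paths arranged in this way to paths with the same $n_+$ and $n_-$. Therefore
\begin{equation}\label{eq:reverse}
\big(d^j_t(y,x)\big)_{x,y\in\Z_N}\quad\text{and}\quad\big(d^j_t(-x,-y)\big)_{x,y\in\Z_N}\quad\text{have the same law.}
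\end{equation}

\subsection{Comparison of height functions using the meeting of geodesics}

Suppose that two paths $\pi,\pi'$ on $[s,t]$ never step simultaneously. Then $\pi'-\pi$ lifts to an integer-valued function with steps $\pm1$ and total increment $\Delta(\pi')-\Delta(\pi)$. The paths meet exactly when this \textbf{lifted difference} lies in $N\Z$.

We call two paths \textbf{disjoint} if they never step simultaneously and never meet. The displacements of disjoint paths differ by less than $N$. Define
\[
\M^{i,j}_{s,t}:=\{\text{no $i$-geodesic on $[s,t]$ is disjoint from a $j$-geodesic on $[s,t]$}\}.
\]
This event depends only on the rings in $(s,t]$, and it implies $\M^{i,j}_{s,t'}$ for all $t'\ge t$.

\begin{lemma}\label{lem:compare}
On the event $\M^{i,j}_{0,t}$, every height process $h$ with $i$ particles and every height process $g$ with $j$ particles satisfy
\[
\osc(h_t-g_t)\le|j-i|.
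\]
In particular, on $\M^{k,k}_{0,t}$ all processes started in $\Omega_{N,k}$ agree at time $t$.
\end{lemma}

\begin{proof}
Fix $x,x'\in\Z_N$. Choose paths $\pi$ and $\pi'$, without simultaneous steps, which attain the minimum in \eqref{eq:var} for $h_t(x)$ and $g_t(x')$, respectively. They are an $i$-geodesic and a $j$-geodesic, so they meet. Take a time $u$ in the last interval on which they agree, and let $\sigma,\sigma'$ be their restrictions to $[u,t]$. After time $u$, the lifted difference reaches no other multiple of $N$, so $|\Delta(\sigma)-\Delta(\sigma')|<N$. Exchanging $\sigma$ and $\sigma'$ in \eqref{eq:var} gives
\[
h_t(x')\le h_t(x)+\ell_i(\sigma')-\ell_i(\sigma),\qquad
g_t(x)\le g_t(x')+\ell_j(\sigma)-\ell_j(\sigma').
\]
We add these inequalities and use \eqref{eq:tilt} to get
\[
(h_t-g_t)(x')-(h_t-g_t)(x)\le\frac{j-i}{N}\big(\Delta(\sigma)-\Delta(\sigma')\big)\le|j-i|.
\]
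When $i=j$, the difference $h_t-g_t$ is constant, and the configurations agree by \eqref{eq:height}.
\end{proof}

\section{Costs and displacements of geodesics}\label{sec:est}

The goal of this section is Proposition~\ref{pro:flat}, which bounds the dependence of $d^k_t(y,x)$ on $x$ and $y$. The idea is that $k$-geodesics and $(k+m)$-geodesics travel at speeds which differ by order $m/N$. They must therefore meet within a time of order $N^2/m$. Lemma~\ref{lem:compare} then compares every height function with a stationary one, up to an error $m$. We will take $m$ of order $\sqrt k$.

\subsection{Estimates from the stationary process}

The stationary current is
\begin{equation}\label{eq:current}
J_j:=\mu_{N,j}\big(\eta(0)=1,\ \eta(1)=0\big)=\frac{j(N-j)}{N(N-1)}.
\end{equation}
Let $\Phi_j(t):=\min_x d^j_t(0,x)$ be the least $j$-cost of a path on $[0,t]$ which starts at $0$.

\begin{lemma}\label{lem:stat}
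Let $0\le j\le N$ and $t>0$, and let $h$ be a height function of a configuration with law $\mu_{N,j}$. Then
\[
\E[\osc h]\le8\sqrt j\qquad\text{and}\qquad\big|\E[\Phi_j(t)]-tJ_j\big|\le8\sqrt j.
\]
\end{lemma}

\begin{proof}
Let $S_x:=h(x)-h(0)$, $n:=\lfloor N/2\rfloor$ and $\rho:=j/N$. Up to its sign, $S_n$ is a centered hypergeometric variable, with
\begin{equation}\label{eq:hyper}
\E[S_n^2]=\rho(1-\rho)\frac{n(N-n)}{N-1}\le\frac j2.
\end{equation}
Given $\eta(1),\dots,\eta(x)$, the site $x+1$ is occupied with probability $\rho+S_x/(N-x)$. Hence $(S_x/(N-x))_{0\le x\le n}$ is a martingale, and Doob's $L^2$ inequality gives
\[
\E\Big[\max_{0\le x\le n}S_x^2\Big]\le\frac{4N^2}{(N-n)^2}\,\E[S_n^2]\le8j.
\]
By reflection, the same bound holds over $-n\le x\le0$. Thus $\E[\osc h]\le2\,\E[\max_x|S_x|]\le2\sqrt{16j}$.

Now let $(h_t)$ be a height process of the stationary TASEP, so that $\E[h_t(0)-h_0(0)]=tJ_j$. By \eqref{eq:var}, the increment $h_t(0)-h_0(0)$ differs from $\min_y d_t^j(y,0)$ by at most $\osc h_0$. By \eqref{eq:reverse}, this minimum has the law of $\Phi_j(t)$.
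\end{proof}

\subsection{Meeting of geodesics for different numbers of particles}

By \eqref{eq:tilt}, a larger number of particles makes displacement more expensive. This orders the displacements of geodesics up to two turns around the circle, whatever their endpoints.

\begin{lemma}\label{lem:wind}
Let $i<j$. If $\pi$ is an $i$-geodesic and $\pi'$ is a $j$-geodesic on the same time interval, then $\Delta(\pi')<\Delta(\pi)+2N$.
\end{lemma}

\begin{proof}
We may assume that there are no simultaneous steps. If the claim fails, the lifted difference visits $qN$ and later $(q+1)N$, for some $q\in\Z$. The restrictions $\sigma,\sigma'$ of $\pi,\pi'$ to the interval between these visits have the same endpoints, and $\Delta(\sigma')=\Delta(\sigma)+N$. As they are geodesics, \eqref{eq:tilt} gives the contradiction
\[
0\ge\ell_j(\sigma')-\ell_j(\sigma)=\ell_i(\sigma')-\ell_i(\sigma)+(j-i)\ge j-i.\qedhere
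\]
\end{proof}

\begin{proposition}\label{pro:meet}
For all integers $6\le m\le N-k$ and all $t>0$,
\[
\P\big(\M^{k,k+m}_{0,t}\big)\ge1-\frac{5N^2}{mt}.
\]
\end{proposition}

\begin{proof}
Let $\tau_0:=0$ and $\tau_{i+1}:=\inf\{u>\tau_i:\M^{k,k+m}_{\tau_i,u}\text{ occurs}\}$. By the strong Markov property of the clocks, these times form a renewal process, a priori with possibly infinite increments. The increments are positive, since two distinct constant paths are disjoint geodesics until the first ring. Let $n(r):=\#\{i\ge0:\tau_i\le r\}$. The elementary renewal theorem states that $\E[n(r)]/r\to1/\E[\tau_1]$ as $r\to\infty$, where $1/\infty=0$.

Fix $r>0$. Let $\gamma$ and $\gamma'$ be paths on $[0,r]$, without simultaneous steps, which attain $\Phi_{k+1}(r)$ and $\Phi_{k+m-1}(r)$. We claim that
\begin{equation}\label{eq:renewal}
\Delta(\gamma)-\Delta(\gamma')\le5N\,n(r).
\end{equation}
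Indeed, let $\tau_i<u<\min(\tau_{i+1},r)$. On $[\tau_i,u]$ there is a $k$-geodesic $\pi$ which is disjoint from a $(k+m)$-geodesic $\pi'$. Two applications of Lemma~\ref{lem:wind} give
\[
\Delta(\gamma|_{[\tau_i,u]})<\Delta(\pi)+2N<\Delta(\pi')+3N<\Delta(\gamma'|_{[\tau_i,u]})+5N.
\]
At most one of $\gamma,\gamma'$ steps at time $\min(\tau_{i+1},r)$. So the interval from $\tau_i$ to this time contributes at most $5N$ to $\Delta(\gamma)-\Delta(\gamma')$, and summing over $i$ proves \eqref{eq:renewal}.

On the other hand, using $\gamma$ and $\gamma'$ as competitors, \eqref{eq:tilt} yields
\[
\Phi_{k+2}(r)\le\Phi_{k+1}(r)+\frac{\Delta(\gamma)}N,\qquad
\Phi_{k+m-2}(r)\le\Phi_{k+m-1}(r)-\frac{\Delta(\gamma')}N.
\]
Together with \eqref{eq:renewal}, this gives
\[
5\,n(r)\ge\big(\Phi_{k+2}(r)-\Phi_{k+1}(r)\big)-\big(\Phi_{k+m-1}(r)-\Phi_{k+m-2}(r)\big).
\]
Take expectations, divide by $r$ and let $r\to\infty$. By Lemma~\ref{lem:stat} and \eqref{eq:current},
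\[
\frac5{\E[\tau_1]}\ge(J_{k+2}-J_{k+1})-(J_{k+m-1}-J_{k+m-2})=\frac{2m-6}{N(N-1)}\ge\frac m{N^2}.
\]
If $\M^{k,k+m}_{0,t}$ fails, then $\tau_1\ge t$, so Markov's inequality finishes the proof.
\end{proof}

\subsection{Minimal and maximal costs}

For a given $t>0$, we write
\[
Z:=\min_{x,y}d^k_t(y,x),\qquad Z^*:=\max_{x,y}d^k_t(y,x).
\]

\begin{proposition}\label{pro:flat}
Let $\theta\in(0,1]$ and $t=\theta T$. There is $K=K(\theta)\geq1$ such that for all $N$ large enough, depending only on $\theta$, and all $1\le k\le N/2$,
\[
\P\big(Z^*-Z\le K\sqrt k\big)\ge\frac34.
\]
\end{proposition}

\begin{proof}
Let $m:=\lceil80\sqrt k/\theta\rceil$, so that $6\le m\le N-k$ for large $N$. Let $g$ be a height process of the stationary TASEP with $k+m$ particles. By Proposition~\ref{pro:meet} and Lemma~\ref{lem:stat}, each of the events $\M_{0,t}^{k,k+m}$ and $\{\osc g_t\le128\sqrt{k+m}\}$ has probability at least $15/16$. When both occur, Lemmas~\ref{lem:var} and~\ref{lem:compare} give
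\[
\osc d^k_t(y,\cdot)\le B:=m+128\sqrt{k+m}\qquad\text{for all }y\in\Z_N.
\]
By \eqref{eq:reverse}, with probability at least $7/8$ we also have $\osc d_t^k(\cdot,x)\le B$ for all $x$. The two bounds together imply $Z^*-Z\le2B$, and $2B\le K\sqrt k$ for a constant $K$ depending only on $\theta$.
\end{proof}

\section{Coalescence and the upper bound in Theorem~\ref{thm:main}}\label{sec:coal}

\subsection{Strategy for the proof}

Throughout this section, we fix $\theta\in(0,1]$ and take $t=\theta T$ and $K$ as in Proposition~\ref{pro:flat}. All costs are $k$-costs. We set
\[
R:=K\sqrt k,\qquad F(b):=\P(Z\le b),
\]
and let $a=a(N,k)$ be a median of $Z$, so that $\P(Z<a)\le\frac12\le\P(Z\le a)$.

If coalescence were very unlikely, a cheap path would nearly always come with two disjoint paths which are almost as cheap. By the BK inequality, the left tail of $Z$ would then decay doubly exponentially on the scale $\sqrt k$. We rule this out by showing that the tail is at least Gaussian.

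\subsection{Estimates on disjoint paths}

We use the inequality of van den Berg and Kesten \cite{BK} in the following form. Let $A$ be a decreasing event for finitely many independent Bernoulli variables. Let $A\circ A$ be the event that there are two disjoint sets of variables, all equal to $0$, such that the vanishing of either set alone implies $A$. Then $\P(A\circ A)\le\P(A)^2$.

\begin{lemma}\label{lem:BK}
For every $b\in\R$, the probability that there are two disjoint paths on $[0,t]$, each of cost at most $b$, is at most $F(b)^2$.
\end{lemma}

\begin{proof}
This event and the event $\{Z\le b\}$ are invariant under increasing reparametrizations of $[0,t]$. They thus depend only on the word which lists the sites of the rings in chronological order.

For an integer $n>t$, replace the clocks by declaring each point $(i\bmod N,\ it/(nN+1))$, $1\le i\le nN$, to be a ring with probability $t/n$, independently. In this model, $\{Z\le b\}$ is implied by the absence of rings at the points visited by one path of cost at most $b$. Disjoint paths visit disjoint sets of points, so the BK inequality gives the claim for this model. As $n\to\infty$, the probability of any given word of length $q$ tends to $e^{-Nt}t^q/q!$, which is its probability for the Poisson clocks. Hence the law of the word converges in total variation, and the claim passes to the limit.
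\end{proof}

\begin{proposition}\label{pro:three}
For all $N$ as in Proposition~\ref{pro:flat} and all $b\in\R$,
\[
\P\big(\M^{k,k}_{0,3t}\big)\ge\frac9{16}\Big(F(b)-F(b+2R)^2\Big).
\]
\end{proposition}

\begin{proof}
For $i=1,2,3$, let $Z_i,Z_i^*$ be the analogues of $Z,Z^*$ for the interval $[(i-1)t,it]$. Consider the following three independent events:
\begin{enumerate}
\item $Z_1^*-Z_1\le R$;
\item $Z_2\le b$, and no two disjoint paths on $[t,2t]$ both have cost at most $b+2R$;
\item $Z_3^*-Z_3\le R$.
\end{enumerate}
The first and third have probability at least $3/4$ by Proposition~\ref{pro:flat}. The second has probability at least $F(b)-F(b+2R)^2$ by Lemma~\ref{lem:BK}.

Suppose that all three occur, and let $\pi$ be a $k$-geodesic on $[0,3t]$. Its endpoints can be joined via a cheapest path on $[t,2t]$, so $\ell_k(\pi)\le Z_1^*+Z_2+Z_3^*$. The first and last thirds of $\pi$ cost at least $Z_1$ and $Z_3$. Its middle third therefore costs at most $Z_2+2R\le b+2R$. By the second event, no two such geodesics are disjoint.
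\end{proof}

\subsection{A Gaussian lower bound on the left tail}

\begin{proposition}\label{pro:tail}
Consider a sequence of pairs $(N,k)$ with $N\to\infty$, along which $k$ either tends to infinity or is constant. There is $C>0$ such that for every $L\ge1$, along this sequence,
\[
\liminf F\big(a-L\sqrt k\big)\ge e^{-CL^2}.
\]
\end{proposition}

\begin{proof}
Let $G$ be a standard Gaussian variable. By \eqref{eq:var}, every height process with $k$ particles satisfies
\begin{equation}\label{eq:minmax}
\min h_0+Z\le\min h_t\le\max h_0+Z,\qquad\max h_t\le\min h_0+Z^*.
\end{equation}

\emph{Case 1: $k\to\infty$.} Let $h$ be a height process of the stationary TASEP. Since $\mu_{N,k}$ is uniform, the time reversal of this TASEP is the stationary TASEP with counterclockwise jumps. Hence, up to the values at jump times, $\tilde\eta_u(x):=\eta_{t-u}(1-x)$ is a stationary TASEP on $[0,t]$, and $\tilde h_u(x):=-h_{t-u}(-x)$ is a height process for it. The quantity $\min h_t-\min h_0$ is a function of the trajectory $(\eta_u)_{u\le t}$, and its value for $\tilde\eta$ is $\max h_t-\max h_0$. With \eqref{eq:minmax}, we get
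\begin{equation}\label{eq:key}
Z\ \le\ \min h_t-\min h_0\ \overset{\mathrm{law}}{=}\ \max h_t-\max h_0\ \le\ Z^*-\osc h_0.
\end{equation}
The variable $Z^*$ depends only on the clocks, so it is independent of $\osc h_0$. Moreover, $\P(Z^*\le a+R)\ge\frac12-\frac14$ by Proposition~\ref{pro:flat}. Therefore \eqref{eq:key} gives
\[
F\big(a-L\sqrt k\big)\ge\frac14\,\P\big(\osc h_0\ge(K+L)\sqrt k\big).
\]
We have $\osc h_0\ge S_n$, with $S_n$ as in \eqref{eq:hyper} for $j=k$, and $S_n$ has variance at least $k/8$. Standardized hypergeometric variables converge in law to $G$ whenever their variances diverge \cite{Haj}. The lower limit of the right-hand side is thus at least $\frac14\P(G\ge3(K+L))$, which proves the claim.

\emph{Case 2: $k$ is constant.} Here it suffices that the particles attempt unusually few jumps. Start from a fixed configuration, and let $Y$ be the total number of jumps up to time $t$. The spatial average of the height increases by $Y/N$. Since $\osc h\le k$, we see from \eqref{eq:minmax} that
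\begin{equation}\label{eq:ZY}
|Z-Y/N|\le2k.
\end{equation}
Consider the discrete-time chain in which, at each step, a uniformly chosen particle attempts to jump. Let $U_i$ be the number of successes in the first $i$ steps. Then $Y$ has the law of $U_\Pi$, where $\Pi$ is an independent Poisson variable of mean $kt=\theta\sqrt kN^2$. Put
\[
L':=L\sqrt k+4k,\qquad i_1:=\big\lfloor kt-\sqrt{kt}\big\rfloor,\qquad i_0:=i_1-\lceil2kL'N\rceil.
\]
By \eqref{eq:ZY}, we have $\P(U_\Pi\le(a+2k)N)\ge\frac12$. Also, $\P(\Pi<i_1)\to\P(G\le-1)<\frac15$. Some particle can always jump, so each step succeeds with conditional probability at least $1/k$, and hence $\P(U_{i_1}-U_{i_0}\ge L'N)\to1$. As $U$ is non-decreasing, these three facts give
\[
\P\big(U_{i_0}\le(a+2k-L')N\big)\ge\frac14
\]
for large $N$. Using \eqref{eq:ZY} again and the independence of $\Pi$,
\[
F\big(a-L\sqrt k\big)\ge\P\big(U_\Pi\le(a+2k-L')N\big)\ge\frac14\,\P(\Pi\le i_0).
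\]
The right-hand side converges to $\frac14\P(G\le-1-2\theta^{-1/2}k^{3/4}L')$. Since $k$ is fixed, this proves the claim.
\end{proof}

\subsection{Upper bound on the coalescence time and the mixing time}

\begin{proof}[Proof of Theorem~\ref{thm:coal}]
Recall that $\theta\in(0,1]$ is arbitrary and that coalesced processes stay together. By Lemma~\ref{lem:compare}, it is therefore enough to show that
\[
\liminf_{N\to\infty}\ \min_{1\le k\le N/2}\P\big(\M_{0,3t}^{k,k}\big)>0.
\]
Suppose instead that $\P(\M_{0,3t}^{k,k})\to0$ along a sequence of pairs $(N,k)$ with $N\to\infty$. Passing to a subsequence, we may assume that $k$ tends to infinity or is constant. Along this subsequence, define
\[
p_n:=\limsup F(a-2nR),\qquad n\ge1.
\]
Then $p_1\le\frac12$, because $a$ is a median. Proposition~\ref{pro:three} with $b=a-2(n+1)R$ gives $p_{n+1}\le p_n^2$. Combined with Proposition~\ref{pro:tail} for $L=2nK$, this yields
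\[
e^{-4CK^2n^2}\le p_n\le2^{-2^{n-1}}\qquad\text{for all }n\ge1,
\]
which is false for large $n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Couple the process from any initial configuration with a stationary one by the basic coupling. The clocks on disjoint time intervals are independent, so Theorem~\ref{thm:coal} gives $D(nT)\le(1-c(1))^n$ for all integers $n\ge1$ and all $N\ge N_0(1)$. We take for $C_2$ any $n$ with $(1-c(1))^n<\varepsilon$.
\end{proof}

\section{The lower bound in Theorem~\ref{thm:main} and the absence of cutoff}\label{sec:lower}

\subsection{The lower bound on the mixing time}

We start the TASEP with particles at $-k+1,\dots,0$. If its height function is nearly flat at time $t$, there are cheap paths with very different displacements. This makes $j\mapsto\Phi_j(t)$ strongly concave, which \eqref{eq:current} does not allow for small $t$.

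\begin{lemma}\label{lem:many}
If $\theta\in(0,1]$ and $k\ge1/\theta$, then $D(\theta T)\ge1-276\sqrt\theta$.
\end{lemma}

\begin{proof}
Let $t:=\theta T$ and $m:=\lceil\sqrt{k/\theta}\,\rceil$. Then $m\le k$ and $m\le2\sqrt{k/\theta}$. Define
\[
X:=2\Phi_k(t)-\Phi_{k+m}(t)-\Phi_{k-m}(t).
\]
For any paths $\pi,\pi'$ on $[0,t]$ which start at $0$, equation \eqref{eq:tilt} gives
\begin{equation}\label{eq:concave}
\Phi_{k+m}(t)+\Phi_{k-m}(t)\le\ell_k(\pi)+\ell_k(\pi')-\frac mN\,|\Delta(\pi)-\Delta(\pi')|,
\end{equation}
where the path with the smaller displacement is used for $k+m$. Taking $\pi=\pi'$ to attain $\Phi_k(t)$ shows that $X\ge0$. By Lemma~\ref{lem:stat} and \eqref{eq:current},
\[
\E[X]\le\frac{2tm^2}{N(N-1)}+8\big(2\sqrt k+\sqrt{k+m}+\sqrt{k-m}\big)\le\frac{3tm^2}{N^2}+32\sqrt k.
\]

By Lemma~\ref{lem:var}, $h_t=d_t^k(0,\cdot)$ is a height function of our process at time $t$. Suppose that $\osc h_t\le m/6$. Let $\pi$ attain $\Phi_k(t)$, and let $\pi'$ be a $k$-geodesic from $0$ to $\pi(t)+\lfloor N/2\rfloor$. Then $\ell_k(\pi')\le\Phi_k(t)+m/6$ and $|\Delta(\pi)-\Delta(\pi')|\ge\lfloor N/2\rfloor\ge N/3$. So \eqref{eq:concave} gives $X\ge m/6$, and Markov's inequality yields
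\[
\P\Big(\osc h_t\le\frac m6\Big)\le\frac{18tm}{N^2}+\frac{192\sqrt k}m\le228\sqrt\theta.
\]
In contrast, Lemma~\ref{lem:stat} gives $\mu_{N,k}(\osc h\le m/6)\ge1-48\sqrt k/m\ge1-48\sqrt\theta$.
\end{proof}

When there are few particles, it is enough to follow the leading one.

\begin{lemma}\label{lem:few}
If $0<\delta<1/(8k)$, then $D(\delta^3N^2)\ge1-3k\delta-k/N$.
\end{lemma}

\begin{proof}
Let $t:=\delta^3N^2$. For $1\le i\le k$, let particle $i$ start at $1-i$ and attempt its jumps according to a rate $1$ Poisson process $\Pi_i$, independently of the others. Let $Y_i(u)$ be its number of jumps up to time $u$. By Doob's inequality, with probability at least $1-kt/(\delta N)^2=1-k\delta$,
\begin{equation}\label{eq:poisson}
|\Pi_i(u)-u|\le\delta N\qquad\text{for all }i\le k\text{ and }u\le t.
\end{equation}
Assume \eqref{eq:poisson}, and fix $i\ge2$ and $u\le t$. Let $v\le u$ be the last time at which an attempt of particle $i$ was blocked, with $v=0$ if there is none. Then $Y_{i-1}(v)=Y_i(v)$, and so
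\[
Y_{i-1}(u)-Y_i(u)\le\big(\Pi_{i-1}(u)-\Pi_{i-1}(v)\big)-\big(\Pi_i(u)-\Pi_i(v)\big)\le4\delta N.
\]
Summing over $i$ gives $Y_1(u)-Y_k(u)<N/2\le N-k$. Particle $1$ can only be blocked when $Y_1-Y_k=N-k$, so $Y_1(t)=\Pi_1(t)$. At time $t$, it thus lies in a deterministic arc of at most $2\delta N+1$ sites. Under $\mu_{N,k}$, this arc contains a particle with probability at most $2k\delta+k/N$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Choose $\theta>0$ with $276\sqrt\theta<1-\varepsilon$, and let $\delta:=(1-\varepsilon)\theta/8$. If $k\ge1/\theta$, then $D(\theta T)>\varepsilon$ by Lemma~\ref{lem:many}. If $k<1/\theta$ and $N\geq1/\delta$, then Lemma~\ref{lem:few} gives
\[
D(\delta^3T)\ge D(\delta^3N^2)\ge1-4k\delta>\varepsilon.
\]
Since $\delta^3\le\theta$, we can take $C_1=\delta^3$ in both cases.
\end{proof}

\subsection{The absence of cutoff}

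\begin{proof}[Proof of the last part of Theorem~\ref{thm:main}]
Let $C_1$ be the constant in the lower bound for $\varepsilon=\frac12$. Set $\theta:=C_1/2$ and $\varepsilon_0:=c(\theta)/2\le\frac12$, with $c(\theta)$ from Theorem~\ref{thm:coal}. For all large $N$ and all $k$, that theorem gives $D(\theta T)\le1-c(\theta)<1-\varepsilon_0$. Hence
\[
\tmix(1-\varepsilon_0)\le\theta T\le\tfrac12\,\tmix(\tfrac12)\le\tfrac12\,\tmix(\varepsilon_0).\qedhere
\]
\end{proof}

\end{document}
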